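\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\calA{{\mathcal{A}}}
\newcommand\calG{{\mathcal{G}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lp}{\mathrm{lp}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{A Note on How the Weights Govern the Approximability of Nash Social Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We relate the approximability of weighted Nash Social Welfare to the weight vector. Let $W_k$ be the total weight outside the $k$ heaviest agents. For additive valuations we give an $\exp(W_k/e+\epsilon)$-approximation in time $2^{O(k/\epsilon)}$ times a polynomial, for any number of agents. Under Gap-ETH, this trade-off is optimal up to the constants in the two exponents, for every sequence of weight vectors whose $W_k$ stays bounded away from $0$. So a PTAS exists when almost all the weight lies on $O(\log n)$ agents, and not when a constant part of it lies beyond the heaviest $\omega(\log n)$. For submodular valuations we obtain the optimal ratio $\frac{e}{e-1}+\epsilon$ whenever the weights have bounded entropy.

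The additive algorithm rests on a proximity property. The dual of a compact LP predicts the value of each heavy agent in an optimum allocation so well that, on average, $O(1/\epsilon)$ guessed bits per agent eliminate her share of the integrality gap.
\end{abstract}

\section{Introduction}

An instance of the weighted Nash Social Welfare (NSW) problem has a set $\calA=\{1,\dots,n\}$ of agents and a set $\calG$ of $m$ indivisible items. The agents have weights $w_1\ge\dots\ge w_n>0$ that sum to $1$, and valuations $v_i:2^{\calG}\to\mathbb{Q}_{\ge0}$. We look for disjoint bundles $S_1,\dots,S_n$ that maximize
\[
\prod_{i\in\calA}v_i(S_i)^{w_i}.
\]
We write $v_{ij}=v_i(\{j\})$. Unless stated otherwise, valuations are additive: $v_i(S)=\sum_{j\in S}v_{ij}$. The weights model entitlements, such as the sizes of the groups that the agents represent.

With equal weights, the problem is APX-hard \cite{Lee17}, and Viswanathan \cite{Vis26a} derived a hardness of about $1.076$ from the Unique Games Conjecture. The first constant ratio is due to Cole and Gkatzelis \cite{CG18}. Barman, Krishnamurthy and Vaish \cite{BKV18} reached $e^{1/e}+\epsilon$, which was recently lowered by a small constant \cite{Vis26b}.

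For general weights, Brown, Laddha, Pittu and Singh \cite{BLPS24} gave a ratio that grows as the entropy $H(w)=\sum_iw_i\ln(1/w_i)$ falls below $\ln n$. Feng and Li \cite{FL25} then obtained $e^{1/e}+\epsilon$ for all weights, by applying the Shmoys-Tardos rounding \cite{ST93} to a configuration LP. Bei, Feng, Hu, Li and Zhang \cite{BFHLZ} showed that this LP has integrality gap $e^{1/e}$, and Feng, Hu and Li \cite{FHL26} obtained the same ratio from a compact relaxation. An FPTAS is known when the total number of agents is a constant \cite{NR14,GHMV22}, with a running time whose exponent grows with $n$.

Monotone submodular valuations, accessed by value queries, admit a constant ratio for all weights \cite{FHLZ25}, currently $3.56+\epsilon$ \cite{BFHLZ}. Garg, Kulkarni and Kulkarni \cite{GKK23} proved a hardness of $\frac{e}{e-1}$ and matched it for constant $n$. For subadditive valuations with demand queries, Chen, Feng, Hu, Li and Zhang \cite{CFHLZ26} gave the ratio $O\big(\exp((\ln n-H(w))/2)\big)$, and showed that it is tight for the configuration LP.

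In this body of work, concentrated weights are the difficult case. The entropy-dependent ratios are worst there. The additive gap also needs only a few important agents, as the following instance in the style of \cite{BFHLZ} shows. Eight agents share almost all the weight equally and compete for five huge items. Each of them also values eight unit items of her own, which five further agents of negligible weight value too. The LP gives each important agent a huge item with probability $5/8$, and all eight unit items otherwise. In an allocation of positive welfare, three of them have no huge item and at most three unit items. The gap thus tends to $(8/3)^{3/8}>1.4445$, while $e^{1/e}<1.4447$.

\subsection{Our Results and Techniques}

We show that, for additive valuations, concentrated weights are in fact the easy case, and the only one. Define the \emph{tail weight} $W_k=\sum_{i>k}w_i$.

\begin{theorem}\label{thm:main}
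For every $k\in\{0,\dots,n\}$ and $\epsilon>0$, weighted NSW with additive valuations has a deterministic $\exp(W_k/e+\epsilon)$-approximation. Its running time is $2^{O(k/\epsilon)}$ times a polynomial in the input size and $1/\epsilon$.
\end{theorem}

The case $k=0$ is the theorem of Feng and Li. The case $k=n$ is an approximation scheme that is single-exponential in $n$, which to our knowledge is new even for equal weights. For fixed $\epsilon$ the time is polynomial up to $k=O(\log n)$. Since $w_i\le1/k$ for $i>k$, we have $W_k\le H(w)/\ln k$. So there is a PTAS whenever $H(w)=o(\log\log n)$. This includes the instance above, and all power laws $w_i\propto i^{-s}$ with fixed $s>1$.

No other feature of the weights helps substantially.

\begin{theorem}\label{thm:lower}
Assuming Gap-ETH, there is an absolute constant $c>0$ with the following property. Fix $\tau>0$ and any sequence $w^{(1)},w^{(2)},\dots$ of weight vectors such that $w^{(k)}$ is computable in time $2^{o(k)}$ and has $W_k\ge\tau$. Then no deterministic algorithm achieves ratio $e^{c\tau}$ on the additive instances with weights $w^{(k)}$ in time $2^{o(k)}$ times a polynomial in the input size.
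\end{theorem}

For submodular valuations, we reach the optimal constant when the weights are concentrated.

\begin{theorem}\label{thm:sub}
For every $k$ and $\epsilon>0$, weighted NSW with monotone submodular valuations has a randomized algorithm with expected approximation ratio $\frac{e}{e-1}\exp(6W_k+\epsilon)$. It uses value queries, and its running time is $m^{O(k/\epsilon)}$ times a polynomial in the input size and $1/\epsilon$.
\end{theorem}

For weights of bounded entropy, this is a polynomial-time $(\frac{e}{e-1}+\epsilon)$-approximation, however large $n$ is. It is optimal unless $\mathrm{P}=\mathrm{NP}$, even when the entropy tends to $0$. To see this, give weight $1-1/m^2$ to an agent with a coverage valuation, and add $m-r$ agents who value every nonempty set at $1$. What remains is maximum coverage with $r$ sets, to which Feige's hardness \cite{Fei98} applies.

These results stop short of the main open question in the area. They do not improve the worst case over all weight vectors, and they do not close the gap between the constants $c$ and $1/e$. In particular, the exact thresholds for many agents of equal weight remain open.

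\medskip
Guessing large items and rounding the rest is a classical idea, used for NSW in \cite{GKK23}. Done directly, it costs a power of $m$ per agent. To prove Theorem~\ref{thm:main}, we guess only the rounded \emph{sizes} of the large items, relative to the agent's optimum value. The difficulty is that this value is unknown, and the light agents can push it to any of polynomially many scales. Our main observation is that the constant integrality gap pins it down. The dual of the LP of \cite{FHL26} assigns a level to every agent. An agent whose optimum value is far from her level either gets nearly all of it from one item, which a matching handles exactly, or uses up a large part of the gap.

Throughout, $\epsilon\le1/10$, and we prove the theorems with $O(\epsilon)$ in place of $\epsilon$. A bipartite matching tells us whether positive welfare is possible, and we assume that it is. We fix an optimum allocation $(O_i)_{i\in\calA}$, from which we remove items that are worthless to their owner. Let $V_i=v_i(O_i)$ and $\opt=\sum_iw_i\ln V_i$.

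\section{$\exp(W_k/e+\epsilon)$-Approximation Using the Dual Levels}

We recall the LP in Section~\ref{sec:lp} and its rounding in Section~\ref{sec:round}. Section~\ref{sec:prox} proves the proximity property, and Section~\ref{sec:alg} gives the algorithm.

\subsection{The Compact LP}\label{sec:lp}

Let $\phi(z)=z$ for $z\in[0,1]$ and $\phi(z)=1+\ln z$ for $z\ge1$. This function is increasing, concave and subadditive. It satisfies $\phi(z)\ge1+\ln z$, and $z-\phi(z)$ is non-decreasing. Following \cite{FHL26}, for $x\in[0,1]^{\calG}$ and a \emph{level} $h>0$ we put
\[
g_i(x,h)=\ln h-1+\sum_{j\in\calG}\phi(v_{ij}/h)\,x_j.
\]
We identify sets with their indicator vectors. For every $S$ of positive value,
\begin{equation}\label{eq:upper}
g_i(S,h)\ge\ln h-1+\phi(v_i(S)/h)\ge\ln v_i(S).
\end{equation}
The derivative of $g_i$ with respect to $\ln h$ is $1-\sum_j\min\{v_{ij}/h,1\}x_j$. Hence $g_i$ is convex in $\ln h$, with slope at most $1$.

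Let $\ell_i$ be the smallest positive $v_{ij}$. Let $H_i$ consist of the numbers $\ell_i(1+\epsilon)^t\le3v_i(\calG)$ for integers $t\ge0$, and define $f_i(x)=\min_{h\in H_i}g_i(x,h)$. Let $P$ be the polytope of vectors $(x_{ij})\ge0$ supported on pairs with $v_{ij}>0$, such that $\sum_ix_{ij}\le1$ for all $j$ and $\sum_jx_{ij}\ge1$ for all $i$. The relaxation is the polynomial-size LP\footnote{Logarithms and exponentials are computed to precision $\epsilon/(100m)$. This changes the bounds below by $O(\epsilon)$ and fits within the slack of Lemma~\ref{lem:levels}, so we do not track it.}
\begin{equation}\label{LP}
\max\ \sum_{i}w_iz_i\qquad\text{s.t.}\qquad x\in P,\qquad z_i\le g_i(x_i,h)\quad\forall i\in\calA,\ h\in H_i.
\end{equation}

\subsection{The Rounding Algorithm}\label{sec:round}

A \emph{node} is a vector $x\in[0,1]^{\calG}$ owned by an agent $i$ and supported on items with $v_{ij}>0$. An agent may own several nodes. Suppose that all the nodes together use each item to an extent of at most $1$.

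The Shmoys-Tardos algorithm \cite{ST93} sorts the items of each node by non-increasing value. It then cuts the node into consecutive \emph{groups} of mass $1$, the last of which may be smaller. The groups and the items form a fractional matching, which can be written efficiently as a convex combination of polynomially many matchings. Pick one of them according to this combination. Then a node $x$ receives each item $j$ with probability $x_j$. It receives exactly one item from each group of mass $1$, and at most one from its last group.

Part (a) of the next lemma is from \cite{ST93}. Part (b) is the guarantee of \cite{FL25} in the form of \cite{FHL26}. We need it for each agent separately, so we include a short proof.

\begin{lemma}\label{lem:ST}
Let $S$ be the set received by a node $x$ of agent $i$.
\begin{itemize}
\item[(a)] If every item in the support of $x$ has value at most $a$, then $v_i(S)\ge\sum_jv_{ij}x_j-a$.
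\item[(b)] If $|x|_1\ge1$, then $\E[\ln v_i(S)]\ge f_i(x)-\frac1e-\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
The item received from a group is worth at least as much as every item of the next group. So $v_i(S)$ is at least the fractional value of all groups but the first, which proves (a).

For (b), let $\psi\in[\ell_i,v_i(\calG)]$ be the smallest possible value of $v_i(S)$, and let $h=e\psi$. Take any outcome $S$. Let $V$ be its value and $J$ the value of its item from the first group. Comparing $S$ with the worst outcome, shifted by one group, gives $V-J\le\psi\le V$. Since $z-\phi(z)$ is non-decreasing and $J\ge V-\psi$,
\[
\sum_{j\in S}\phi\Big(\frac{v_{ij}}h\Big)\le\phi\Big(\frac Jh\Big)+\frac{V-J}h\le\phi\Big(\frac{V-\psi}h\Big)+\frac1e.
\]
Put $z=V/h\ge1/e$. We claim that $\phi(z-1/e)\le1+\ln z$. This is clear for $z\ge1+1/e$. On $[1/e,1+1/e]$, the left side is linear, the right side is concave, and the inequality holds at both ends.

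It follows that $g_i(S,h)\le\ln V+1/e$ for every outcome. By linearity, $g_i(x,h)\le\E[\ln v_i(S)]+1/e$. Raising $h$ to the next point of $H_i$ increases $g_i$ by at most $\epsilon$.
\end{proof}

\subsection{Locating the Optimum Values}\label{sec:prox}

\begin{lemma}\label{lem:levels}
We can efficiently compute levels $h_1,\dots,h_n$ such that the numbers $D_i:=g_i(O_i,h_i)-\ln V_i\ge0$ satisfy $\sum_iw_iD_i\le1$.
\end{lemma}

\begin{proof}
Let $\lp$ be the value of \eqref{LP}. Applying Lemma~\ref{lem:ST}(b) to an optimum solution shows that $\lp\le\opt+1/e+\epsilon$.

Let $\pi_{i,h}\ge0$ be optimum dual multipliers of the constraints $z_i\le g_i(x_i,h)$. As $z_i$ is a free variable, $\sum_h\pi_{i,h}=w_i$. By duality, $\sum_{i,h}\pi_{i,h}\,g_i(x_i,h)\le\lp$ for \emph{every} $x\in P$. Define $h_i$ by $w_i\ln h_i=\sum_h\pi_{i,h}\ln h$. By convexity in $\ln h$, we get $\sum_iw_ig_i(x_i,h_i)\le\lp$ for every $x\in P$.

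Taking $x$ to be the optimum allocation gives $\sum_iw_iD_i\le1/e+\epsilon<1$. Non-negativity is \eqref{eq:upper}.
\end{proof}

Call agent $i$ \emph{dominated} if some item of $O_i$ has value at least $(1-\epsilon)V_i$.

\begin{lemma}\label{lem:prox}
If $i$ is not dominated, then $|\ln(V_i/h_i)|\le D_i+2\ln(1/\epsilon)$.
\end{lemma}

\begin{proof}
Since $g_i(O_i,h_i)\ge\ln h_i-1$, we have $\ln(h_i/V_i)\le D_i+1\le D_i+2\ln(1/\epsilon)$.

For the other direction, split $O_i$ into two parts, each of value at least $\epsilon V_i$. If some item has value at least $\epsilon V_i$, it can form one part. Otherwise, collect items until their value first reaches $\epsilon V_i$. Applying subadditivity of $\phi$ to each part,
\[
D_i\ge\ln\frac{h_i}{V_i}-1+2\Big(1+\ln\frac{\epsilon V_i}{h_i}\Big)=\ln\frac{V_i}{h_i}+1-2\ln\frac1\epsilon.\qedhere
\]
\end{proof}

\subsection{The Algorithm and Its Analysis}\label{sec:alg}

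Call $i$ \emph{heavy} if $i\le k$ and $w_i\ge\epsilon/k$, and \emph{light} otherwise. The light agents have total weight at most $W_k+\epsilon$. By Lemma~\ref{lem:levels}, the $D_i$ of the heavy agents sum to at most $k/\epsilon$.

We guess which heavy agents are dominated. For every other heavy agent $i$, we guess two more things.
\begin{itemize}
\item The integer $a_i$ such that the \emph{target} $T_i=h_i(1+\epsilon)^{a_i}$ satisfies $T_i\le V_i<(1+\epsilon)T_i$.
\item The \emph{profile} $B_i$. Call $j$ \emph{big} for $i$ if $v_{ij}>\epsilon T_i$, and \emph{small} otherwise. Then $B_i$ is the multiset of the integers $\lfloor v_{ij}/(\epsilon^2T_i)\rfloor$ over the big items $j\in O_i$.
\end{itemize}

\begin{lemma}\label{lem:count}
The correct guess lies in an explicit list of $2^{O(k/\epsilon)}$ guesses.
\end{lemma}

\begin{proof}
We have $1/\ln(1+\epsilon)\le2/\epsilon$ and $2\ln(1/\epsilon)\le1/\epsilon$. So Lemma~\ref{lem:prox} gives
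\[
\sum_i|a_i|\le\frac2\epsilon\Big(\frac k\epsilon+\frac k\epsilon\Big)+k\le\frac{5k}{\epsilon^2}.
\]
There are $(O(1/\epsilon^2))^k$ integer vectors with at most $k$ coordinates and this norm.

As $V_i<2T_i$, a profile is a partition of an integer that is at most $2/\epsilon^2$. The integers up to $Q$ have $2^{O(\sqrt Q)}$ partitions in total. So there are $2^{O(1/\epsilon)}$ profiles per agent.
\end{proof}

For each guess, we write an LP whose variables are the following nodes. Every item may be used to a total extent of at most $1$.
\begin{itemize}
\item A light agent has one node $x_i$ with $|x_i|_1\ge1$. She contributes $w_if_i(x_i)$ to the objective, which we express as in \eqref{LP}.
\item A dominated heavy agent has one node $x_i$ with $|x_i|_1=1$. She contributes $w_i\sum_jx_{ij}\ln v_{ij}$.
\item Every other heavy agent contributes the constant $w_i\ln T_i$. For each $b\in B_i$, she has a node of mass exactly $1$, supported on items with $v_{ij}\ge b\epsilon^2T_i$. She also has a node $x_i$, supported on small items, that satisfies
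\begin{equation}\label{eq:small}
\sum_jv_{ij}x_{ij}\ge(1-2\epsilon)T_i-\epsilon^2T_i\sum_{b\in B_i}b.
\end{equation}
\end{itemize}
We maximize the objective. If the LP is feasible, we round its solution as in Section~\ref{sec:round}. The output is the best allocation over all guesses and all matchings of the convex combinations. The running time is as claimed, by Lemma~\ref{lem:count}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the correct guess. We first turn the optimum allocation into an LP solution.
\begin{itemize}
\item A light agent takes $O_i$, and $f_i(O_i)\ge\ln V_i$ by \eqref{eq:upper}.
\item A dominated heavy agent takes her best item of $O_i$.
\item Every other heavy agent puts her big items in their nodes and her small items in $x_i$. She has fewer than $2/\epsilon$ big items, so their value is at most $\epsilon^2T_i\sum_{b\in B_i}b+2\epsilon T_i$. Thus \eqref{eq:small} holds.
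\end{itemize}
Each heavy agent contributes at least $w_i(\ln V_i-2\epsilon)$. So the LP has value at least $\opt-2\epsilon$.

Now round an optimum LP solution, and compare $\E[w_i\ln v_i(S_i)]$ with the contribution of $i$. A light agent loses at most $w_i(1/e+\epsilon)$, by Lemma~\ref{lem:ST}(b). A dominated heavy agent loses nothing. Every other heavy agent receives at least $\epsilon^2T_i\sum_{b\in B_i}b$ from her profile nodes. By \eqref{eq:small} and Lemma~\ref{lem:ST}(a), her total value is always at least $(1-3\epsilon)T_i\ge e^{-4\epsilon}T_i$. Altogether,
\[
\E\Big[\sum_iw_i\ln v_i(S_i)\Big]\ge\opt-2\epsilon-\frac{W_k+\epsilon}e-4\epsilon\ge\opt-\frac{W_k}e-7\epsilon.
\]
The best matching does at least as well as the average.
\end{proof}

\section{Hardness for Every Sequence of Weight Vectors: Proof of Theorem~\ref{thm:lower}}

We use Gap-ETH \cite{Din16,MR17} in its bounded-occurrence form, which follows from the standard linear-size reductions \cite{PY91,Fei98}. Consider formulas with $M$ clauses, in which each clause has three distinct variables and each variable occurs in exactly five clauses. There is a constant $\gamma>0$ such that no $2^{o(M)}$-time algorithm distinguishes the satisfiable formulas from those in which at most $(1-\gamma)M$ clauses can be satisfied.

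\paragraph{The gadget.} We use an exact-cover construction with $N=7M$ agents. There is one agent $(C,\alpha)$ for each clause $C$ and each assignment $\alpha$ to its variables that satisfies it. Each clause has six \emph{large} items, worth $12$ to each of its seven agents.

Fix an order on the clauses. For each variable $u$ and each pair $C<C'$ of clauses containing $u$, create two \emph{unit} items $e_0$ and $e_1$. Agent $(C,\alpha)$ values $e_{\alpha(u)}$ at $1$, and agent $(C',\alpha')$ values $e_{1-\alpha'(u)}$ at $1$. So the two agents want the same item of the pair exactly when they disagree on $u$. All other values are $0$.

Every agent values $12$ unit items, and there are $12M$ unit items in all. The values of the agents in any allocation therefore sum to at most $72M+12M=12N$.

If the formula is satisfiable, every agent can get exactly $12$. In each clause, the agent who agrees with a fixed satisfying assignment takes her unit items, and the other six take the large items.

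Suppose instead that at most $(1-\gamma)M$ clauses can be satisfied, and take any allocation. Call an agent \emph{short} if her value is at most $11$. A clause without a short agent has an agent who holds none of its large items, and hence holds all $12$ of her unit items. Such agents agree pairwise, so their clauses can be satisfied simultaneously. The number $d$ of short agents is therefore at least $\gamma M$.

Let the weights of the gadget's agents lie in $[\omega,1.001\omega]$, and put $z_i=v_i(S_i)/12$. We may assume that all $z_i>0$. Since $\sum_i(z_i-1)\le0$,
\[
\sum_iw_i(z_i-1)\le1.001\,\omega\sum_i(z_i-1)_+-\omega\sum_i(1-z_i)_+\le0.001\,\omega d.
\]
We always have $\ln z_i\le z_i-1$. For a short agent, $z_i\le11/12$ and so $\ln z_i\le z_i-1-0.0036$. Using $\sum_iw_i\le7.007\,\omega M$, we obtain
\begin{equation}\label{eq:gap}
\sum_iw_i\ln z_i\le-0.0026\,\omega\gamma M\le-\frac{\gamma}{3000}\sum_iw_i.
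\end{equation}

\paragraph{Embedding the gadget.} Let $k=\lceil2002N/\tau\rceil$ and consider $w^{(k)}$. Every agent $i>k$ has weight at most $1/k$. Put her in class $r\ge0$ if $kw_i\in(1.001^{-r-1},1.001^{-r}]$. Cut each class into blocks of $N$ agents, leaving fewer than $N$ over. The left-over agents have total weight at most
\[
\frac Nk\sum_{r\ge0}1.001^{-r}=\frac{1001N}k\le\frac\tau2.
\]
So the blocks have total weight at least $\tau/2$.

Each block plays its own copy of the gadget. Every agent outside the blocks values only one private item, at $12$. If the formula is satisfiable, the optimum welfare is at least $12$. In the other case, it is at most $12e^{-\gamma\tau/6000}$, by \eqref{eq:gap}.

An algorithm with ratio $e^{c\tau}$ for $c=\gamma/7000$ separates the two cases. Since $k=O(M)$, the whole procedure would take time $2^{o(M)}$, contradicting Gap-ETH. \qed

\section{Submodular Valuations: Proof of Theorem~\ref{thm:sub}}

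In this section, the valuations are monotone and submodular with $v_i(\emptyset)=0$. The agents $i\le k$ are heavy, and the others are light. The \emph{multilinear extension} $U$ of a set function $u$ is $U(x)=\E[u(R)]$, where $R$ contains each item $j$ independently with probability $x_j$.

We treat the heavy agents by enumeration and multi-objective continuous greedy, as in \cite{CVZ10,GKK23}. The light agents enter each greedy step through a configuration LP, and we round them by separating their best unit of items from the rest, as in \cite{FHLZ25}.

\subsection{The Fractional Solution}

For each heavy agent $i$, order $O_i$ greedily by marginal value. Guess the set $C_i$ of its first $\lceil1/\epsilon\rceil$ items, or all of $O_i$ if it is smaller. Also guess a target $T_i=v_i(C_i)(1+\epsilon)^t$, for an integer $t\ge0$, with $T_i\le V_i<(1+\epsilon)T_i$. Since $V_i\le m\,v_i(C_i)$, there are $m^{O(k/\epsilon)}$ guesses. We try them all, and analyze the correct one.

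Give $C_i$ to $i$, and let $\calG'$ be the set of remaining items. Let $E_i\subseteq\calG'$ contain the items whose marginal value with respect to $C_i$ is at most $\epsilon v_i(C_i)$. Greedy marginals are non-increasing, so $O_i\setminus C_i\subseteq E_i$. Define $u_i(R)=v_i(C_i\cup R)$ for $R\subseteq E_i$, with multilinear extension $U_i$.

Start from $x_i=0$ for all heavy $i$, and make $1/\delta=\lceil m^2/\epsilon\rceil$ steps. In each step, estimate $U_i(x_i)$ by some $\hat U_i$ within $\epsilon T_i$, and each $\partial_jU_i(x_i)$ by some $\gamma_{ij}$ within $\epsilon T_i/m$. With polynomially many samples, all estimates are this accurate with probability at least $1-\epsilon$, and we condition on this event.

The step then solves the following LP. It has a variable $d_{ij}\ge0$ for each heavy $i$ and $j\in E_i$. It also has a variable $y_{i,S}\ge0$ for each light $i$ and $S\subseteq\calG'$ with $v_i(S)>0$.
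\begin{align*}
\max\quad\sum_{i>k}\sum_Sw_iy_{i,S}\ln v_i(S)&\qquad\text{s.t.}\\
\sum_{i\le k}d_{ij}+\sum_{i>k}\sum_{S\ni j}y_{i,S}&\le1&&\forall j\in\calG'\\
\sum_Sy_{i,S}&=1&&\forall i>k\\
\sum_j\gamma_{ij}d_{ij}&\ge(1-2\epsilon)T_i-\hat U_i&&\forall i\le k.
\end{align*}
By submodularity, $\sum_{j\in O_i\setminus C_i}\partial_jU_i(x_i)\ge V_i-U_i(x_i)$. So the optimum allocation is a feasible solution.

\begin{lemma}\label{lem:solve}
We can efficiently find a feasible solution whose value is at least the optimum of this LP minus $1.5W_k+\epsilon$.
\end{lemma}

\begin{proof}
The dual has prices $p\ge0$ on the items and a free variable $\beta_i$ for each light agent. Apart from polynomially many explicit constraints, it requires $\beta_i\ge w_i\ln v_i(S)-p(S)$ for all light $i$ and all $S$.

We can maximize the right side up to an additive error of $1.46w_i$. Let $S^*$ be a maximizer, and let $j$ be its most valuable item. As $v_i(S^*)\le mv_{ij}$, optimality gives $p_j\le p(S^*)\le p_j+w_i\ln m$. So one of the budgets $p_j+rw_i$, over all items $j$ and integers $0\le r\le\lceil\ln m\rceil$, lies in $[p(S^*),p(S^*)+w_i]$. For each budget, run Sviridenko's $(1-1/e)$-approximation for monotone submodular maximization under a knapsack constraint \cite{Svi04}. The best set found has error at most $w_i(1+\ln\frac e{e-1})<1.46w_i$.

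Now \emph{inflate} the LP by adding $1.5$ to each $\ln v_i(S)$. Given a dual point, our routine either finds a violated inflated constraint, or certifies all the original ones. For a number $z$ below the original optimum, run the ellipsoid method on the dual with the added constraint that its objective is at most $z$. No query point can be feasible for the original dual with objective at most $z$. So the method ends with polynomially many inflated constraints that are infeasible together with the explicit ones.

By duality, the inflated primal restricted to the corresponding columns has a solution of value more than $z$. Its original value is smaller by exactly $1.5W_k$. A binary search on $z$ completes the proof.
\end{proof}

The step ends by adding $\delta d_i$ to $x_i$ for each heavy $i$. The true derivative of $U_i$ in direction $d_i$ is at least $(1-4\epsilon)T_i-U_i(x_i)$. Its second partial derivatives are at most $T_i$ in absolute value. Thus $U_i(x_i)$ grows by at least $\delta\big((1-5\epsilon)T_i-U_i(x_i)\big)$, and in the end
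\begin{equation}\label{eq:heavy}
U_i(x_i)\ge(1-1/e)(1-5\epsilon)T_i\qquad\forall i\le k.
\end{equation}
From now on, $y$ is the average of the $y$-vectors of all steps. Together, $x$ and $y$ use each item at most once, and
\begin{equation}\label{eq:light}
\sum_{i>k}\sum_Sw_iy_{i,S}\ln v_i(S)\ge\sum_{i>k}w_i\ln V_i-1.5W_k-\epsilon.
\end{equation}

\subsection{The Rounding Algorithm and Its Analysis}

For a light agent $i$, delete the items with $v_{ij}=0$ from her sets, and put $x_{ij}=\sum_{S\ni j}y_{i,S}$. Then $|x_i|_1\ge1$. Sort her items by non-increasing $v_{ij}$, let $q_i$ be the first unit of mass of $x_i$, and let $r_i=x_i-q_i$.

Form a bipartite graph between the items and the following nodes: $x_i$ for each heavy agent, and $q_i$ and $r_i$ for each light agent. Apply the dependent rounding of Gandhi, Khuller, Parthasarathy and Srinivasan \cite{GKPS06}. It preserves the marginal of each edge, and rounds the degree of each vertex up or down to an integer. So each item is used at most once, and each node $q_i$ receives exactly one item.

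Each step of this rounding is a mean-zero move along a simple path or cycle. At any node, it changes either at most one coordinate, or two coordinates by opposite amounts. The multilinear extension of a submodular function is convex in these directions. As in \cite{CVZ10}, this gives the following property.
\begin{itemize}
\item[($\star$)] If a node $x$ receives the set $R$, then $\E[u(R)]\ge U(x)$ for every submodular function $u$.
\end{itemize}

\begin{lemma}\label{lem:conc}
Let $u$ be monotone and submodular, with $u(\emptyset)=b>0$ and all marginal values at most $a$. Suppose that a node $x$ receives $R$, and let $\mu=U(x)$. Then
\[
\E\Big[\ln\frac{u(R)}\mu\Big]\ge-\frac ab\qquad\text{and}\qquad\E\Big[\min\Big\{\ln\frac{u(R)}\mu,0\Big\}\Big]\ge-\frac ab-\frac1e.
\]
\end{lemma}

\begin{proof}
Both functions inside the expectations are concave non-decreasing transforms of $u$, and hence submodular. By ($\star$), we may assume that $R$ is sampled independently. The Efron-Stein inequality and submodularity give
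\[
\mathrm{Var}[u(R)]\le\E\sum_{j\in R}\big(u(R)-u(R\setminus\{j\})\big)^2\le a\mu.
\]
Let $z=u(R)/\mu\ge b/\mu$. Then $\ln z\ge1-\frac1z=(z-1)-\frac{(z-1)^2}z$, and so $\E[\ln z]\ge-\frac\mu b\mathrm{Var}[z]\ge-\frac ab$. The second bound follows from $\min\{\ln z,0\}\ge\ln z-z/e$.
\end{proof}

For a heavy agent, apply the lemma to $u_i$, for which we may take $a/b=\epsilon$. By \eqref{eq:heavy}, her final bundle $S_i$ satisfies
\begin{equation}\label{eq:heavy2}
\E[\ln v_i(S_i)]\ge\ln V_i-\ln\frac e{e-1}-O(\epsilon).
\end{equation}

\begin{lemma}\label{lem:light}
For every light agent $i$, we have $\E[\ln v_i(S_i)]\ge\sum_Sy_{i,S}\ln v_i(S)-4.1$.
\end{lemma}

\begin{proof}
Let $J$ be the value of the item received by $q_i$, and let $R$ be the set received by $r_i$. Let $\theta>0$ be the smallest value of an item in the support of $q_i$. Then $J\ge\theta$, and the items in the support of $r_i$ have value at most $\theta$. Let $F$ be the multilinear extension of $v_i$ evaluated at $r_i$, and put $u=\theta+v_i$ and $\mu=\theta+F$. We have
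\[
v_i(S_i)\ge\max\{J,v_i(R)\}\ge\frac{J+u(R)}3\ge\frac{J+\mu}3\cdot\min\Big\{\frac{u(R)}\mu,1\Big\}.
\]
Lemma~\ref{lem:conc} with $a=b=\theta$ gives $\E[\ln v_i(S_i)]\ge\E[\ln(J+\mu)]-\ln3-1-\frac1e$.

To bound the LP side, draw $S$ from $y_i$. Mark each $j\in S$ with probability $q_{ij}/x_{ij}$, and let $S'$ be the set of unmarked items. By subadditivity,
\[
\ln v_i(S)\le\ln\mu+\sum_{j\text{ marked}}\ln\Big(1+\frac{v_{ij}}\mu\Big)+\frac{v_i(S')}\mu.
\]
Since $|q_i|_1=1$, the first two terms together have expectation $\E[\ln(J+\mu)]$.

The set $S'$ has marginals $r_i$. For a monotone submodular function, any distribution has expected value at most $\frac e{e-1}$ times that of the independent one with the same marginals \cite{CCPV07}. So the last term has expectation at most $\frac e{e-1}\cdot\frac F\mu\le\frac e{e-1}$. Finally, $\ln3+1+\frac1e+\frac e{e-1}<4.1$.
\end{proof}

Combining \eqref{eq:light}, \eqref{eq:heavy2} and Lemma~\ref{lem:light},
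\[
\E\Big[\sum_iw_i\ln v_i(S_i)\Big]\ge\opt-\ln\frac e{e-1}-5.6W_k-O(\epsilon).
\]
Jensen's inequality turns this into the claimed bound on the expected welfare. Inaccurate estimates cost a further factor of at most $1-\epsilon$, and returning the best allocation over all guesses can only help. This proves Theorem~\ref{thm:sub}. \qed

\end{document}
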